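\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Rmk}[Thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ad}{\operatorname{ad}}

\title{Expansions of Seifert manifolds in homology 4-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Issa and McCoy conjectured that the Seifert rational homology spheres over $S^2$ which embed smoothly in $S^4$ all arise from embedded examples of central weight one, by repeatedly adding complementary pairs of fibres. We prove the corresponding statement for embeddings in homology 4-spheres, over any orientable base, unless three of the Seifert invariants belong to one of two explicit families. In every case central weight at most three suffices. We also complete the classification of embeddable manifolds in $S^4$ when the central weight is at least half the number of singular fibres. The main tool is a bound on the twisted signatures of a definite 4-orbifold, valid for characters of any order.
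\end{abstract}
\maketitle

\section{Introduction}

Which Seifert manifolds embed smoothly in $S^4$? Following work of Crisp and Hillman \cite{CH}, Donald \cite{Donald} attacked this question with Donaldson's theorem. He showed that the singular fibres must pair off if the base is non-orientable or the Euler invariant vanishes. In the remaining case he treated the double branched covers of 3 and 4 strand pretzel links. This paper concerns that remaining case.

Let $F$ be a closed orientable surface and let $x_i=q_i/p_i\in(0,1)$ be fractions in lowest terms. Write
$$Y=F(e;x_1,\ldots,x_k)$$
for the boundary of the star-shaped plumbing whose central vertex is $F$ with weight $e$, and whose $i$th leg is the negative continued fraction of $p_i/q_i$. We call $e$ the central weight. Throughout we assume that the Euler invariant $\varepsilon=e-\sum x_i$ is positive. If it is non-zero, this is a choice of orientation.

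An \emph{expansion} of $Y$ is a manifold $F(e+1;x_1,\ldots,x_k,1-x_j,x_j)$. It embeds in $Y\times[0,1]$ \cite[Lemma 1.6]{IM}, and so in any 4-manifold containing $Y$. Issa and McCoy conjectured, for $F=S^2$, that every $Y$ which embeds in $S^4$ is obtained by expansions from one with $e=1$ which also embeds \cite[Conjecture 1.8]{IM}.

Call a triple \emph{exceptional} if it is one of
$$\Big\{\frac12,\frac{n-1}{4n},\frac{n+1}{4n}\Big\}\ \ (n\geq5,\ 2\nmid n),\qquad
\Big\{\frac13,\frac{n-1}{3n},\frac{n+1}{3n}\Big\}\ \ (n\geq4,\ 3\nmid n).$$
Homology spheres are integral and, like all embeddings, smooth.

\begin{Thm}\label{main}
The manifold $Y$ embeds in a homology 4-sphere if and only if it is obtained by a possibly empty sequence of expansions from a manifold $Y'$ of central weight at most three which embeds in a homology 4-sphere. If no three of the $x_i$ form an exceptional triple, then $Y'$ can be taken to have central weight one.
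\end{Thm}

The second statement applies whenever $Y$ has no fibre of multiplicity 2 or 3. It also applies to the double branched covers of pretzel links with any number of strands, whose invariants all have the form $1/p$ or $1-1/p$.

The strongest earlier obstruction is due to Issa and McCoy. Each side of an embedding gives a partition of the singular fibres into $e$ classes. The sum of the $x_i$ is less than one on a single class and equal to one on the others, which are called \emph{complementary}. They conjectured that complementary classes are always pairs. When $F=S^2$ and every $p_i$ is even, they proved this apart from at most one class of size three. Theorem \ref{main} is deduced from the following result.

\begin{Thm}\label{classes}
Suppose $Y$ embeds in a homology 4-sphere. In each of the two associated partitions, at most one complementary class is not a pair. If there is such a class, it is an exceptional triple.
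\end{Thm}

In particular we can rule out the family left undecided in \cite[Theorem 1.2]{IM}.

\begin{Cor}\label{half}
Suppose $e\geq k/2>0$. Then $Y$ embeds in $S^4$ if and only if it is obtained by expansions from a manifold $F(1;x_1,\ldots,x_l)$ with $l\in\{1,2\}$ and $\varepsilon=1/(p_1\cdots p_l)$.
\end{Cor}

The new obstruction concerns a closed oriented smooth 4-orbifold $X$ whose singular points are cones on lens spaces. Let $X^\circ$ be the complement of these points. A \emph{character} is a homomorphism $\chi:H_1(X^\circ)\to U(1)$. Its support is the set of singular points on whose local groups it is non-trivial. A \emph{decomposition} of $\chi$ is an unordered factorisation into two non-trivial characters with disjoint supports. We write $\sigma(X;\chi)$ for the twisted signature.

\begin{Thm}\label{signature}
Suppose that the underlying space of $X$ has $H_1(X;\Z)=0$ and a definite intersection form. Let $\chi$ be a non-trivial character with exactly $\nu$ decompositions, where $\nu\in\{0,1\}$. Then
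$$|\sigma(X;\chi)|\leq b_2(X)+2+2\nu-|\supp\chi|.$$
\end{Thm}

For characters of prime power order, bounds of this kind go back to Casson and Gordon \cite{CG}, and were applied to embeddings in \cite{GL}. For other orders, Fintushel and Stern \cite{FS2}, Mati\'c \cite{Matic} and Ruberman \cite{Ruberman} obtained bounds by counting the ends of a moduli space of flat connections. Their argument requires $b^+=0$ and so controls the signature on one side only. We need the other side, where the reducible connection is obstructed. We handle it using the fact that a real analytic curve has an even number of half-branches at each point, a simple case of \cite{Sullivan}. The last step resembles the use of isotropic obstruction cones in \cite{BJ}, \cite{OT}.

\begin{Rmk}
Theorem \ref{main} falls short of \cite[Conjecture 1.8]{IM} in two ways. We do not know whether an exceptional class can occur. Also, even when $Y$ lies in $S^4$, we only embed $Y'$ in a homology 4-sphere. For general 3-manifolds this is a weaker property \cite{McDonald}.
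\end{Rmk}

\textbf{Organisation}.
Section \ref{constructions} shows how to undo an expansion. Section \ref{diagonalisation} derives the partitions in the form we need and builds a definite orbifold. Section \ref{triples} solves the combinatorial problem which produces the exceptional triples. Theorem \ref{signature} is proved in Section \ref{flat}, and the remaining results in Section \ref{proofs}.

\section{Constructions}\label{constructions}

Let $P$ be the plumbing bounded by $Y$. The lattice $\Lambda=H_2(P)$ is positive definite. It has the vertices as a basis, with adjacent vertices having product $-1$. We write $v_0$ for the central vertex.

The torsion subgroup of $H_1(Y)$ is $T=\Lambda^*/\Lambda$, and the dual basis vectors correspond to the meridians of the vertices. Let $h$ be the meridian of $v_0$, which is a regular fibre, and let $\mu_i$ be the meridian of the first vertex of the $i$th leg. Modulo $h$, this is a lift of a small loop around the $i$th cone point of the base. Put $L=\operatorname{lcm}(p_1,\ldots,p_k)$.

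From now on suppose that $Y$ splits a homology 4-sphere as $U\cup_YV$.

\begin{Lem}\label{homology}
The inclusions give an isomorphism $H_1(Y)\cong H_1(U)\oplus H_1(V)$. Moreover $\varepsilon=1/L$, the class $h$ is zero, and
$$T=\Big(\bigoplus_i(\Z/p_i)\,\mu_i\Big)\Big/\langle\mu_1+\cdots+\mu_k\rangle.$$
\end{Lem}

\begin{proof}
The first claim follows from the Mayer--Vietoris sequence. The equality $\varepsilon=1/L$ is part of \cite[Theorem 1.4]{IM}, whose proof uses only the homology of $S^4$, as is pointed out there. The displayed group is $T/\langle h\rangle$. Its order is $p_1\cdots p_k/L=\varepsilon p_1\cdots p_k=|T|$, so $h=0$.
\end{proof}

\begin{Prop}\label{undo}
Let $a,b,c$ be distinct indices with $x_a=x_c=1-x_b$. Suppose that $\mu_a+\mu_b$ vanishes in $H_1(V)$ and $\mu_b+\mu_c$ vanishes in $H_1(U)$. Then $Y$ is an expansion of a manifold $Y'$ which embeds in a homology 4-sphere.
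\end{Prop}

\begin{proof}
Remove from $Y$ the piece lying over a disc which contains just the cone points $a,b,c$, and call what remains $R$. Fill $R$ along the slope which is rationally null-homologous in the removed piece. The result $Y'$ has a single fibre with invariant $x_a$ in place of these three, and $Y$ is an expansion of it.

We use a standard cobordism which cancels complementary fibres; compare \cite{Aceto}. Let $N$ be a fibred solid torus whose core has invariant $x_a$. The boundary of $N\times I$ is Seifert fibred with invariants $\pm x_a$. Attach $N\times I$ to $Y'\times I$ by identifying a neighbourhood of a regular fibre in this boundary with one in $(Y'\setminus R)\times\{1\}$. This gives a cobordism between $Y'$ and $Y$. It has Euler characteristic zero, it is a product over $R$, and $H_1(Y)$ maps onto its first homology.

The two new fibres can be taken to be either $a,b$ or $b,c$. Call the resulting cobordisms $W_{ab}$ and $W_{bc}$. Since $h=0$, the class $\mu_a+\mu_b$ is represented by the meridian of the attaching solid torus of $W_{ab}$, so it vanishes there. Likewise $\mu_b+\mu_c$ vanishes in $W_{bc}$.

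Put $U'=U\cup_YW_{ab}$ and $V'=V\cup_YW_{bc}$. The map $H_1(R)\to H_1(U')\oplus H_1(V')$ is the composite of
$$H_1(R)\to\frac{H_1(Y)}{\langle\mu_a+\mu_b,\mu_b+\mu_c\rangle}\cong\frac{H_1(U)}{\langle\mu_a+\mu_b\rangle}\oplus\frac{H_1(V)}{\langle\mu_b+\mu_c\rangle}$$
with a surjection. The first arrow is onto, because $H_1(Y)$ is generated by $H_1(R)$ and $\mu_a,\mu_b,\mu_c$, and $R$ carries $\mu_a+\mu_b+\mu_c$. Hence $U'\cup_{Y'}V'$ has trivial first homology. Its Euler characteristic is two, so it is a homology sphere.
\end{proof}

\section{Diagonalisation obstruction}\label{diagonalisation}

Let $Z=P\cup_YU$. We have $b_1(Z)=b_1(U)$, while Alexander duality gives $b_2(U)=b_1(V)$ and $b_3(U)=0$. An Euler characteristic count then shows that $b_2(Z)=\operatorname{rank}\Lambda$. So $Z$ is positive definite and, by Donaldson's theorem \cite{Donaldson}, $H_2(Z)/\text{Torsion}$ is a standard lattice $\Z^N$. Thus $\Lambda\subset\Z^N\subset\Lambda^*$. The exact sequence of the pair $(Z,U)$ shows that
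$$K=K_U:=\ker\big(T\to H_1(U)\big)=\Z^N/\Lambda.$$

The product on $\Lambda^*$ induces a non-singular pairing $\lambda:T\times T\to\mathbb{Q}/\Z$, for which $K=K^\perp$. We give $c\in T$ the \emph{coordinates} $c_i=\lambda(c,\mu_i)$. By Lemma \ref{homology}, this identifies $T$ with the group of tuples $c_i\in\frac1{p_i}\Z/\Z$ with sum zero. Put $\supp c=\{i:c_i\neq0\}$. No support has exactly one element.

Let $\Lambda_i$ be the lattice of the $i$th leg and let $y_i\in\Lambda_i^*$ be the vector dual to its first vertex, so that $|y_i|^2=x_i$. The next two results are essentially contained in \cite{IM}. We include short proofs because we need to know how the partition is related to $K$.

\begin{Lem}\label{leg}
If $z\in\Lambda_i^*$ has non-zero product with the first vertex, then $|z|^2\geq x_i$.
\end{Lem}

\begin{proof}
Let $w_1,w_2,\ldots$ be the vertices of the leg and let $D_j$ be the determinant of the first $j$ of them, so that $1=D_0<D_1<\cdots$. The vectors $f_j=\sum_{l\leq j}D_{l-1}w_l$ are orthogonal and $|f_j|^2=D_{j-1}D_j$. Hence
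$$|z|^2=\sum_j\frac{(z\cdot f_j)^2}{D_{j-1}D_j}.$$
Every $y_i\cdot f_j$ is one, so we are done if no $z\cdot f_j$ vanishes. Otherwise choose $j$ with $z\cdot f_j\neq0=z\cdot f_{j+1}$. Then $D_j$ divides $z\cdot f_j$, and $|z|^2\geq D_j/D_{j-1}>1$.
\end{proof}

\begin{Prop}\label{partition}
There is a partition $\mathcal P_U$ of $\{1,\ldots,k\}$ into $e$ classes such that the $x_i$ sum to $1-1/L$ on one class and to $1$ on each of the others. For each class $C$ of the latter kind, the element $\chi_C=\sum_{i\in C}\mu_i$ lies in $K_U$. Its coordinates are $x_i$ for $i\in C$ and zero otherwise.
\end{Prop}

\begin{proof}
The vector $u=v_0+\sum y_i$ is orthogonal to every leg, $|u|^2=1/L$ and $Lu\in\Lambda$. So each standard basis vector of $\Z^N$ has the form
$$e_j=n_ju+\sum_iz_{ij},\qquad n_j\in\Z,\quad z_{ij}\in\Lambda_i^*.$$
Choose signs so that $v_0=\sum_{j\in J}a_je_j$ with every $a_j>0$. Projecting this equation gives $\sum_Ja_jn_j=1$ and $\sum_Ja_jz_{ij}=-y_i$. By Lemma \ref{leg},
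$$e\geq|J|=\sum_{j\in J}|e_j|^2\geq\frac1L+\sum_ix_i=e.$$
Equality holds throughout. Therefore every $a_j$ is one, and exactly one $n_j$ with $j\in J$ is non-zero. For each $i$, exactly one $z_{ij}$ with $j\in J$ is non-zero, and it equals $-y_i$.

Take the classes to be $C_j=\{i:z_{ij}\neq0\}$. Their sums are given by $|e_j|^2=1$. When $n_j=0$, the vector $-e_j=\sum_{i\in C_j}y_i$ represents $\chi_{C_j}-h=\chi_{C_j}$. Its $i$th coordinate is the coefficient of the first vertex of the $i$th leg, which is as claimed.
\end{proof}

The same argument applied to $V$ gives a partition $\mathcal P_V$. By Lemma \ref{homology}, $K_U\cap K_V=0$.

\begin{Prop}\label{orbifold}
There is a closed oriented orbifold $X$, with $H_1(X)=0$ and $b_2(X)=\sigma(X)=1$, whose singular points are the cones on the boundaries of the legs. Its characters are the maps $\lambda(c,\cdot)$ with $c\in K$, and the two notions of support agree.
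\end{Prop}

\begin{proof}
Collapse each leg in $Z$ to a point. The complement of the singular points has first homology $H_1(U)/\langle h\rangle=H_1(U)$, whose torsion subgroup is $T/K$ by Lemma \ref{homology}. Perform surgery on loops representing a basis of a complement to the torsion. This does not change the rational intersection form, and now $H_1(X^\circ)=T/K$. The $i$th local group is generated by $\mu_i$, and these classes generate $T$. Finally, the characters of $T/K$ correspond to $K^\perp=K$.
\end{proof}

\section{Alternating triples}\label{triples}

Let $((y))$ be $y-\lfloor y\rfloor-\frac12$ if $y\notin\Z$, and zero if $y\in\Z$. Given positive rationals $x=(x_1,x_2,x_3)$ with sum one, put
$$d_j=2\sum_{i=1}^3((jx_i)),\qquad j\in\Z.$$
If some $jx_i$ is an integer then $d_j=0$. Otherwise the fractional parts of the $jx_i$ sum to $1$ or $2$, and $d_j$ is $-1$ or $+1$ respectively. The identity $\sum\sin2\alpha_i=4\prod\sin\alpha_i$ for the angles of a triangle shows that
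\begin{equation}\label{sines}
d_j=-\operatorname{sign}\sum_i\sin(2\pi jx_i).
\end{equation}

\begin{Prop}\label{alternate}
Suppose the non-zero terms of $(d_j)$ alternate in sign. Then, up to order, $x$ is exceptional, or is $(\frac12,\frac13,\frac16)$, or is $(\frac{n-1}{2n},\frac{n-1}{2n},\frac1n)$ for some $n\geq2$.
\end{Prop}

\begin{proof}
Order the triple so that $x_1\geq x_2\geq x_3$. Congruences are modulo $\Z^3$. We will repeatedly use the following fact.
\begin{itemize}
\item[($*$)] If $jx\equiv y$, where the $y_i$ are positive with sum one, then $x_i+y_i\leq1$ for each $i$.
\end{itemize}
Indeed, otherwise $d_j=d_{j+1}=-1$. Taking $j=1$ gives $x_1\leq\frac12$.

\emph{Three families.} The triple $(\frac12,\frac14,\frac14)$ is on our list. Consider next the following families, where $\theta>0$. The signs come from \eqref{sines}.
$$\begin{array}{lll}
x=(\frac12,\frac14+\theta,\frac14-\theta),&\theta<\frac14,&-d_j=\operatorname{sign}\big(\sin\frac{\pi j}2\cdot\cos2\pi j\theta\big);\\[3pt]
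x=(\frac13+\theta,\frac13,\frac13-\theta),&\theta<\frac16,&-d_j=\operatorname{sign}\big(\sin\frac{2\pi j}3\cdot(1+2\cos2\pi j\theta)\big);\\[3pt]
x=(\frac12-\theta,\frac12-\theta,2\theta),&\theta\leq\frac16,&-d_j=\operatorname{sign}\big((-1)^{j+1}\cdot\sin2\pi j\theta\big).
\end{array}$$
In each case the non-zero terms of the first factor alternate and are at most two steps apart. As a function of a real variable $j>0$, the second factor first changes sign at $n=\frac1{4\theta}$, $\frac1{3\theta}$ or $\frac1{2\theta}$ respectively. It then stays negative on an interval of length greater than two. The product can only alternate if $n$ is an integer at which the first factor is non-zero. This gives the triples in the statement.

It remains to exclude the case $\frac12>x_1>x_2\neq\frac13$. Here $d_2=1$. If $x_2<\frac13$ then $d_3=1$, so we may assume $x_2>\frac13$. Then $d_3=-1$. If $x_3>\frac14$ then $d_4=-1$, so $x_3\leq\frac14$.

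\emph{The case $x_3=\frac14$.} Write $x=(\frac38+\theta,\frac38-\theta,\frac14)$. If $\theta\geq\frac1{40}$, the next non-zero term after $d_3$ is $d_5$ or $d_6$, and it equals $-1$. If $\theta<\frac1{40}$, the open interval $(1-2x_1,x_1)$ is longer than $8\theta$, so it contains a number $\eta=8l\theta$ with $l\in\Z$. We have
$$(1\pm8l)x\equiv(x_1\pm\eta,\ x_2\mp\eta,\ x_3).$$
This contradicts ($*$), using the upper sign if $\eta<x_2$ and the lower sign otherwise.

\emph{The case $x_3<\frac14$.} Call a pair of integers $(j,l)$ admissible if the numbers $u=jx_1-l$ and $v=l-jx_2$ are both positive. Then $j>0$ and $jx\equiv(u,-v,v-u)$. There are admissible pairs with $u\neq v$. Choose one with $j$ minimal.

If $v>u$, then ($*$) gives $v\geq x_2$. The pair $(j-2,l-1)$ has values $u+1-2x_1$ and $v+2x_2-1$, so it is admissible. If $u>v$, then ($*$) applied to $-j$ gives $u\geq x_1$. The pair $(j-3,l-1)$ has values $u+1-3x_1$ and $v+3x_2-1$, so it is admissible. In either case call the new pair $(j_0,l_0)$. By minimality its two values are equal, say to $\eta$. Note that $\eta\geq1-2x_1$, with equality only in the second case.

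If $\eta\geq x_2$, then $(j_0-2,l_0-1)$ is admissible with unequal values. So $\eta<x_2$. Applying ($*$) to $(j_0+1)x\equiv(x_1+\eta,x_2-\eta,x_3)$ now gives $\eta=1-2x_1$. Thus $j=j_0+3$, and $v=x_1+3x_3-1>0$. The first and third fractional parts of $jx$ are $x_1$ and $3x_3$, and those of $(j+1)x$ are $2x_1$ and $4x_3$. Both pairs sum to more than one, so $d_j=d_{j+1}=1$. This is a contradiction.
\end{proof}

\section{Further obstructions from flat connections and spin structures}\label{flat}

\subsection{A parity lemma}
We begin with a finite-dimensional statement. Let $\T$ be the circle group. Manifolds, bundles and actions in this subsection are real analytic.

\begin{Lem}\label{parity}
Let $O$ be a $\T$-vector bundle over a $\T$-manifold $B$, with $\dim B-\operatorname{rank}O=2m-b$. Let $s$ be an invariant analytic section with compact zero set $M$, and suppose that $\T$ acts freely on $M$ away from its fixed points. At each fixed point $z\in M$, suppose that $T_zB$ and $O_z$ are sums of trivial and weight one representations, and that on the invariant parts $ds$ is injective with $b$-dimensional cokernel. Assume one of the following.
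\begin{enumerate}
\item $M$ has exactly one fixed point $z_0$, and $m\geq1$.
\item $M$ has exactly two fixed points $z_0,z_1$, and $m\geq2$. Some equivariant complex line bundle $\mathcal L$ has weight one at $z_0$ and weight zero at $z_1$.
\end{enumerate}
Then there is an analytic arc $\gamma$, with $z=\gamma(0)$ a fixed point in $M$, such that
$$\gamma(-r)=(-1)\cdot\gamma(r)\quad\text{and}\quad s(\gamma(r))=r^{2j}v+O(r^{2j+1})$$
for some $j\geq1$ and some invariant $v\in O_z$ outside the image of $ds$. Here $-1\in\T$.
\end{Lem}

\begin{proof}
Let $\C$ denote the product line bundle of weight one. Put $\widehat O=O\oplus\C^{m-1}$ in case (1) and $\widehat O=O\oplus\C^{m-2}\oplus\mathcal L$ in case (2).

\emph{Step 1: a curve.} Smooth sections can be $C^1$-approximated on compact sets by analytic ones \cite{Grauert}, and averaging against a character of $\T$ preserves analyticity. So, after shrinking $B$ around $M$, we can choose the following analytic objects:
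\begin{itemize}
\item invariant sections $\omega_1,\ldots,\omega_b$ of $O$ which span the invariant part of $\operatorname{coker}ds$ at each fixed point of $M$;
\item finitely many sections of $\widehat O\otimes\C$, each of pure weight, which span every fibre;
\item finitely many functions of weight one whose common zeros are the fixed points of $B$.
\end{itemize}
For the last item, approximate the normal coordinates to the fixed set near each $z_i$, and use compactness on the rest of $M$. Multiply the sections in the second item by powers of these functions or their conjugates, and take real and imaginary parts. This gives finitely many invariant sections of $\widehat O$ which span the fibre at every non-fixed point.

Let $\eta$ be a generic linear combination of these, and define
$$\Phi(z,t)=s(z)-\sum_it_i\omega_i(z)+|t|^2\eta(z),\qquad(z,t)\in B\times\R^b.$$
We work over a compact invariant neighbourhood of $M$ and with $|t|$ small. Then the zeros of $\Phi$ stay away from the frontier of this neighbourhood, and tend to $M$ as $t\to0$. On the fixed set, the $O$-component of $\Phi$ has invertible derivative at each $(z_i,0)$. So these are the only fixed zeros. By Sard's theorem $\Phi$ is transverse to zero wherever $t\neq0$. Therefore
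$$\Gamma=\{\Phi=0,\ t\neq0\}/\T$$
is a manifold of dimension $(2m-b)+b-2(m-1)-1=1$.

\emph{Step 2: the number of points of $\Gamma$ with $|t|=\delta$ is odd, for small generic $\delta$.} We make a small smooth invariant perturbation of $\Phi$, supported in $|t|<\delta$. At $(z_0,0)$ the derivative of $\Phi$ is an isomorphism on invariant parts and has complex index one on the parts of weight one. Add a cut-off linear term of weight one to make it surjective. In case (2), add a cut-off section of $\mathcal L$ which is non-zero at $(z_1,0)$. Now $(z_0,0)$ is the only fixed zero, and we can achieve transversality elsewhere by perturbing on the free part.

The zero set in $|t|\leq\delta$ is then a compact surface, on which $\T$ acts freely except at one point. The quotient is a compact 1-manifold, whose boundary consists of this point and the points to be counted. This proves the claim. In particular $b>0$.

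\emph{Step 3: half-branches.} Near a free orbit the quotient of $B\times\R^b$ is an analytic manifold. Near $(z_i,0)$, choose analytic coordinates $(u,w)\in\R^a\times\C^c$ in which $\T$ acts by scalars on $w$, and embed the quotient by the proper map $(u,w)\mapsto(u,ww^*)$. In these charts $\Gamma$ is a subanalytic set of dimension one.

The germ of such a set at any point is a finite union of half-branches. Each is the part $\rho>0$ of an injective analytic arc defined for $\rho$ near zero, and it determines the opposite half-branch $\rho<0$ (see \cite[Section 6]{BM}). Since $M$ is compact, $\Gamma$ has finitely many half-branches ending on $t=0$. The function $|t|$ is eventually monotone on each, so by Step 2 their number is odd.

At a free orbit, the equation $\Phi=0$ persists for $\rho<0$ by analyticity, and $t\neq0$ for small $\rho\neq0$. These half-branches therefore occur in opposite pairs.

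Consider a half-branch $(u(\rho),H(\rho))$ at a fixed point, and let $d$ be the order of vanishing of the Hermitian matrix $H$. For $\rho>0$ this matrix is positive semi-definite of rank one. Dividing a suitable column of $\rho^{-d}H$ by the square root of its diagonal entry, we find an analytic $w_1$ with $H=\rho^dw_1w_1^*$. If $d$ is even, the arc $(u(\rho),\rho^{d/2}w_1(\rho))$ is analytic and lies in $\Phi^{-1}(0)$ for both signs of $\rho$. So these half-branches also occur in opposite pairs.

It follows that some half-branch at a fixed point $z$ has $d$ odd. The arc
$$r\mapsto\big(u(r^2),\,r^dw_1(r^2)\big)$$
lies in $\Phi^{-1}(0)$. Let $\gamma$ be its projection to $B$, which has the required symmetry. Along the arc $t$ is a non-zero even function of $r$, say $t=r^{2j}\tau+\cdots$ with $\tau\neq0$. The equation $\Phi=0$ gives the result with $v=\sum\tau_i\omega_i(z)$.
\end{proof}

\subsection{Twisted signatures}
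We use the standard slice theorem and Hodge theory for connections on orbifold bundles; see \cite{FS1} and \cite[Chapter 4]{DK}.

\begin{proof}[Proof of Theorem \ref{signature}]
Write $b_1(\chi)$ and $b^\pm(\chi)$ for the complex dimensions of the twisted cohomology groups. Computing the twisted Euler characteristic gives
$$b^+(\chi)+b^-(\chi)-2b_1(\chi)=b_2(X)+2-|\supp\chi|.$$
So it is enough to show, for both orientations of $X$, that $m=b_1(\chi)-b^+(\chi)$ is at most $\nu$. Suppose $m>\nu$, and put $b=b^+(X)$.

\emph{The flat connections.} Let $E$ be the Hermitian orbifold bundle $\chi\oplus1$, with its flat connection $A_0$. Let $\mathcal A$ be the space of unitary $L^2_4$ connections with the same determinant as $A_0$, and let $\G$ be the group of $L^2_5$ gauge transformations of determinant one. The Chern--Weil formula gives
\begin{equation}\label{energy}
\|F_A^+\|_{L^2}=\|F_A^-\|_{L^2}\qquad(A\in\mathcal A).
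\end{equation}
In particular $F_A^+=0$ only if $A$ is flat.

Since $H_1(X)=0$, every non-trivial character has non-empty support. Choose $o_0\in\supp\chi$. The fibre of $E$ at $o_0$ splits into two inequivalent representations of the local group. So $g\in\G$ acts on it diagonally, say by $\lambda_0(g)$ on the line corresponding to $\chi$. The kernel $\G_0$ of $\lambda_0$ acts freely on $\mathcal A$, and the circle $\T=\G/\pm\G_0$ acts on $\mathcal A/\G_0$. Let $M\subset\mathcal A/\G_0$ be the compact set of flat connections.

The action is free at irreducible points of $M$. A reducible point has holonomy $\psi\oplus\psi'$ with $\psi\psi'=\chi$. At each singular point $\{\psi,\psi'\}$ restricts to $\{\chi,1\}$, so $\psi$ and $\psi'$ have disjoint supports. Hence $M$ contains the fixed point $z_0=[A_0]$ and at most $\nu$ other reducibles.

If there is a second reducible $z_1$, choose $o_1$ so that $o_0$ and $o_1$ lie in the supports of different factors of its decomposition, and define $\lambda_1$ at $o_1$ as before. The line bundle $\mathcal L$ associated with the character $\lambda_0\lambda_1$ of $\G$ has weight one at $z_0$ and weight zero at $z_1$.

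\emph{Reduction to finite dimensions.} For a finite set $S\subset X^\circ$, let
$$O_S=\bigoplus_{y\in S}(\Lambda^+\otimes\ad E)_y.$$
Regard its elements as sums of delta functions in $L^2_{-3}$, and define
$$\Theta_A=(1+\nabla_A^*\nabla_A)^{-3}:O_S\to L^2_3(\Lambda^+\otimes\ad E).$$
This map is gauge equivariant and analytic in $A$. Delta functions span a dense subspace of $L^2_{-3}$. So, by the compactness of $M$, we can choose $S$ such that the images of $\Theta_A$ and $d_A^+$ together span $L^2_3$ at every flat $A$. Put
$$B=\{(A,o)\in\mathcal A\times O_S:F_A^+=\Theta_Ao\}/\G_0.$$
Apply the analytic implicit function theorem in Coulomb slices. It shows that near $M\times\{0\}$ the space $B$ is a finite-dimensional real analytic $\T$-manifold. The map $(A,o)\mapsto o$ is an invariant analytic section $s$ of the bundle $O$ associated with $O_S$. By \eqref{energy}, its zero set is $M$.

At a reducible point $\ad E$ is the sum of $\R$ and a flat line bundle on which $\T$ acts with weight one. At $z_0$,
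$$\ker ds=H^1(X;\chi),\qquad\operatorname{coker}ds\cong H^+(X;\R)\oplus H^+(X;\chi),$$
where the second identification is induced by $\Theta_{A_0}$. The same holds at $z_1$ with the appropriate character. The index of the deformation complex does not depend on $A$, so $\dim B-\operatorname{rank}O=2m-b$ everywhere. Thus Lemma \ref{parity} applies.

\emph{The contradiction.} Lift the resulting arc to the Coulomb slice at its reducible point. We get an analytic arc $A(r)$ with $A(-r)=g\cdot A(r)$, where $g=\operatorname{diag}(i,-i)$ in the splitting given by $A(0)$. Moreover
$$F^+_{A(r)}=r^{2j}\Theta_{A(0)}v+O(r^{2j+1}),$$
and $\Theta_{A(0)}v$ is not in the image of $d^+_{A(0)}$.

By \eqref{energy}, $F_{A(r)}=r^{2j}\Omega+O(r^{2j+1})$ with $\|\Omega^+\|=\|\Omega^-\|$. The exponent is even, so $\Omega$ is fixed by $g$. It therefore takes values in the summand $\R$ of $\ad E$, and is an ordinary 2-form. The Bianchi identity shows that it is closed, and its class has square zero. Since $X$ is definite, $\Omega$ is exact. Then $\Theta_{A(0)}v=\Omega^+$ is in the image of $d^+$, a contradiction.
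\end{proof}

Now let $X$ be the orbifold of Proposition \ref{orbifold}. We write $\sigma(c)$ for the signature twisted by $c\in K$. The $i$th singular point is modelled on $\C^2/(\Z/p_i)$, with $\mu_i$ acting by $(\zeta,\zeta^{-q_i})$ for $\zeta=e^{2\pi\sqrt{-1}/p_i}$. If $c_i=j_ix_i$, the signature theorem of \cite[Section 2]{APS} gives
\begin{equation}\label{aps}
\sigma(c)=1+\sum_i\rho_{x_i}(j_i),\qquad
\rho_{q/p}(j)=\frac1p\sum_{l=1}^{p-1}\cot\frac{\pi l}p\cot\frac{\pi lq}p\,(\zeta^{ljq}-1).
\end{equation}
The function $\rho_x$ is even and vanishes at zero. Using Eisenstein's formula $((a/p))=\frac{\sqrt{-1}}{2p}\sum_l\cot(\pi l/p)\zeta^{la}$, we find
\begin{equation}\label{jump}
\rho_x(j+1)-\rho_x(j)=2((jx))+2(((j+1)x)).
\end{equation}
Only differences of signatures will be computed, so the overall sign convention for $\rho$ is immaterial.

\subsection{Spin structures}
Two triples will be removed by Rochlin's theorem, in the manner of \cite[Section 5]{Donald} and \cite[Proposition 1.7]{IM}. Recall that a Wu set is a set of vertices whose sum is characteristic in $\Lambda$. It contains no two adjacent vertices \cite{Neumann}.

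\begin{Lem}\label{spin}
Suppose that some leg is a single vertex of even weight, and let $c\in K$ have order two. Then there are Wu sets $w,w'$, not containing $v_0$, which differ on exactly the legs in $\supp c$ and satisfy $w\cdot w\equiv w'\cdot w'\pmod{16}$.
\end{Lem}

\begin{proof}
The manifold $U$ is spin, and $\lambda(c,\cdot)$ extends to a homomorphism $H_1(U)\to\Z/2$. Take two spin structures on $U$ which differ by this class. Each determines a Wu set, consisting of the vertices whose meridians carry the non-bounding spin structure. The two sets differ at the vertices on whose meridians $\lambda(c,\cdot)$ is non-zero, and so on exactly the legs in $\supp c$.

The Wu condition at the given vertex of even weight excludes $v_0$. Each set is therefore a union of disjoint spheres, whose connected sum is dual to $w_2(Z)$. By \cite{KM}, both squares are congruent to $\sigma(Z)$ modulo 16.
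\end{proof}

\section{Complementary classes}\label{proofs}

\begin{proof}[Proof of Theorem \ref{classes}]
By symmetry we need only consider $\mathcal P_U$. Theorem \ref{signature} shows that a non-zero $c\in K$ with no decomposition satisfies
\begin{equation}\label{bound}
|\sigma(c)|\leq3-|\supp c|.
\end{equation}
This applies in particular whenever the support has size two or three.

Let $C$ be a complementary class. The sum of the $x_i$ over a proper non-empty subset of $C$ is not an integer, so $\chi_C$ has no decomposition. Hence $|C|\leq3$.

Suppose $C$ and $C'$ are different complementary classes of size three. Every $c\in K$ satisfies
\begin{equation}\label{sumzero}
\sum_{i\in C}c_i=\lambda(c,\chi_C)=0,
\end{equation}
and similarly for $C'$. So $\chi_C+\chi_{C'}$ has just one decomposition. Its support has size six, which contradicts Theorem \ref{signature}. There is therefore at most one such class, say $C=\{1,2,3\}$.

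Define $d_j$ from $(x_1,x_2,x_3)$ as in Section \ref{triples}. If $d_j\neq0$ then $j\chi_C$ has support of size three, and \eqref{bound} gives $\sigma(j\chi_C)=0$. By \eqref{aps} and \eqref{jump},
$$\sigma((j+1)\chi_C)-\sigma(j\chi_C)=d_j+d_{j+1}$$
for all $j$. Summing between two successive non-zero terms shows that they have opposite signs. So Proposition \ref{alternate} applies, and we must exclude its two other possibilities.

Suppose the triple is $(\frac12,\frac13,\frac16)$, and apply Lemma \ref{spin} to $3\chi_C$. The legs in its support are single vertices of weights 2 and 6. So $w\cdot w-w'\cdot w'=\pm2\pm6$, which is not divisible by 16.

Suppose the triple is $(x,x,\frac1n)$ with $x=\frac{n-1}{2n}$. The element $\xi=\mu_1-\mu_2$ is represented by $y_1-y_2$. It has coordinates $(x,-x,0)$ on $C$ and zero elsewhere, and
$$\lambda(\xi,\xi)=2x=-1/n,\qquad\lambda(\xi,\chi_C)=0\quad\text{in }\mathbb{Q}/\Z.$$
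The elements of $T$ supported in $C$ are generated by $\xi$ and $\chi_C$. Let $\delta$ be the least positive integer with $\delta\xi\in K$.

The group $K$ is generated by elements with no decomposition, and these have supports of size at most three. By \eqref{sumzero}, such a support meets neither $C$ nor its complement in exactly one point. So $K$ is generated by $\chi_C$, $\delta\xi$ and elements supported off $C$. The last of these pair trivially with $\xi$. Since $K=K^\perp$, we conclude that $j\xi\in K$ if and only if $n$ divides $j\delta$. This forces $n=\delta^2$, and so $\delta\geq2$.

Now $\delta\xi$ has support of size two and $\delta\chi_C$ has support of size three. By \eqref{aps} and \eqref{jump},
$$\sigma(\delta\xi)=\sigma(\delta\xi)-\sigma(\delta\chi_C)=-\rho_{1/n}(\delta)=-\Big(\frac{2\delta^2}n-2\delta+1\Big)=2\delta-3.$$
Thus \eqref{bound} gives $\delta=2$, and the triple is $(\frac38,\frac38,\frac14)$.

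Apply Lemma \ref{spin} to $2\chi_C+2\xi$, whose coordinates are $(\frac12,0,\frac12)$. The first leg has weights $(3,3)$, and each Wu set contains exactly one of its vertices. The third leg is a single vertex of weight 4. So $w\cdot w-w'\cdot w'=\pm4$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Expansion preserves embeddability, so only the forward implication needs proof. Suppose that a complementary pair $\{a,b\}$ of $\mathcal P_V$ meets a complementary pair $\{b,c\}$ of $\mathcal P_U$. Then $a\neq c$, since $K_U\cap K_V=0$. By Propositions \ref{partition} and \ref{undo}, $Y$ is an expansion of a manifold of smaller central weight which embeds in a homology 4-sphere. Its invariants are among those of $Y$. Repeating this, we reach a manifold $Y'$ with an embedding for which no two such pairs meet.

Consider a complementary pair of $\mathcal P_V$ for this embedding. Its invariants sum to one, so it cannot lie in a single class of $\mathcal P_U$. By Theorem \ref{classes}, one member lies in the exceptional class of $\mathcal P_U$ and the other lies in the class with sum less than one. The first has invariant at most $\frac12$, so the second has invariant at least $\frac12$. A class with sum less than one contains at most one such member.

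Hence $\mathcal P_V$ contains at most one complementary pair, and at most one other complementary class. So $Y'$ has central weight at most three. If there is no exceptional triple then $\mathcal P_V$ has no complementary classes at all, and the central weight is one.
\end{proof}

\begin{proof}[Proof of Corollary \ref{half}]
Theorems 1.1 and 1.2 of \cite{IM} prove the statement apart from one family with $e=k/2$. In this family there are coprime $p,r\geq2$ such that the multiplicities which occur are exactly $p$, $r$ and $pr$, and each invariant with denominator $pr$ is $\frac1{pr}$ or $1-\frac1{pr}$.

An exceptional triple has three distinct denominators, the largest at least ten, and its entries lie in $[\frac15,\frac12]$. So no member of the family contains one. If such a manifold embedded, Theorem \ref{main} would obtain it by expansions from a manifold with $k-2(e-1)=2$ singular fibres. This is impossible, since expansion creates no new multiplicities.
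\end{proof}

\end{document}
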